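\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbf J}
\newcommand{\G}{\mathbf G}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\qeda}{\hfill$\square$\medskip}

\title{\bf A short existence proof for elliptic equations with mixed absorption-reaction and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bidaut-V\'eron, Garcia-Huidobro and V\'eron that the Dirichlet problem for $-\Delta u+u^p-M|\nabla u|^q=c\mu$ has a nonnegative solution when $c\geq 0$ is small and the measure $\mu\geq0$ is dominated by two Bessel capacities. A single potential inequality, proved here from the definition of capacity, reduces the problem to the contraction principle. The argument is the same for all $p,q>1$, so the restriction $q<2$ disappears.
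\end{abstract}

\noindent{\it 2010 Mathematics Subject Classification:} 35J62, 35R06, 31C15.\smallskip

\noindent{\it Keywords:} Elliptic equations, measure data, Bessel capacities, contraction principle.

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq 2$, be a smooth bounded domain, and let $p,q>1$ and $M\geq0$. We look for nonnegative solutions of
\begin{equation}\label{P}
\begin{aligned}
-\Delta u+u^p-M|\nabla u|^q&=c\mu &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $c\geq 0$ and $\mu$ belongs to the cone $\mathfrak M_+^b(\Omega)$ of nonnegative bounded Radon measures in $\Omega$. The admissible measures are described by capacities. We write $J_k$ for the Bessel kernel of order $k$, $\J_k[\nu]=J_k*\nu$ for the corresponding potential, $s'=\frac s{s-1}$, and
\begin{equation}\label{cap}
\capa_{k,s}(E)=\inf\left\{\int_{\R^N}f^s\,dx:\ f\geq0,\ \J_k[f]\geq1\text{ on }E\right\}.
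\end{equation}

For $M=0$ the equation is of Emden-Fowler type. Baras and Pierre \cite{BaPi} proved that it is solvable exactly when the datum vanishes on the sets of zero $\capa_{2,p'}$-capacity. Without the term $u^p$ it is a Riccati equation, and solvability is governed by capacities of order $1$ and power $q'$; see Hansson, Maz'ya and Verbitsky \cite{HMV}, Phuc \cite{Ph}, and Nguyen and Phuc \cite{NP}.

The case where both terms are present was treated by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}. Their main existence result, \cite[Theorem 1.3]{BGV}, is the first assertion below for $1<q<2$. Their removability theorems are independent of it and are not discussed here.

\begin{theorem}\label{main}
Let $p,q>1$ and $M\geq0$. Suppose that $\mu\in\mathfrak M_+^b(\Omega)$ satisfies, for some $A>0$,
\begin{equation}\label{hyp}
\mu(E)\leq A\min\left\{\capa_{2,p'}(E),\capa_{1,q'}(E)\right\}\quad\text{for every Borel set }E\subset\Omega.
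\end{equation}
Then there is $c_0=c_0(N,\Omega,p,q,M,A)>0$ such that, for each $c\in[0,c_0]$, problem \eqref{P} has a nonnegative solution $u\in W^{1,q}_0(\Omega)\cap L^p(\Omega)$, in the sense that
\begin{equation}\label{weak}
-\int_\Omega u\Delta\zeta\,dx+\int_\Omega\left(u^p-M|\nabla u|^q\right)\zeta\,dx=c\int_\Omega\zeta\,d\mu
\end{equation}
for all $\zeta\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$. Furthermore, with $c_1=c_1(N,\Omega)$,
\begin{equation}\label{bounds}
u\leq c_1c\,\J_2[\mu]\quad\text{and}\quad|\nabla u|\leq c_1c\,\J_1[\mu]\quad\text{a.e. in }\Omega.
\end{equation}
\end{theorem}

The proof in \cite{BGV} has two cases. For $q<\frac N{N-1}$ it uses regularization, sub- and supersolutions, and compactness. In general it applies Schauder's theorem on a set defined by $A_1$-weighted inequalities, and relies on the weighted gradient estimates and the compactness theorem of \cite{NP}. Both cases also call on the characterizations of capacitary measures in \cite{MV,HMV}.

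None of these tools is used below. We prove that the inequality $\mu\leq A\capa_{k,s'}$ implies
\begin{equation}\label{key0}
\J_1\big[\chi_\Omega(\J_k[\mu])^s\big]\leq CA^{s-1}\J_1[\mu]\quad\text{in }\Omega.
\end{equation}
With $(k,s)=(1,q)$ this controls the reaction, and with $(k,s)=(2,p)$ it controls the absorption. Both terms are then small perturbations of the Laplacian for the norm $\||\nabla u|/\J_1[\mu]\|_{L^\infty}$. The only results we quote are the classical linear facts of Section \ref{linear}.

The scheme has antecedents. Successive approximation under a pointwise bound by the potential of order $1$ is the method of \cite{HMV} for the Riccati equation in $\R^N$. Inequality \eqref{key0} is not new either. For Riesz kernels it is due to Maz'ya and Verbitsky \cite{MV} when $k=1$, and it follows from \cite{MV} and \cite[Lemma 4.2]{HMV} when $k=2$. The closest derivation is that of Bidaut-V\'eron, Nguyen and V\'eron \cite[Section 2]{BNV}, for Wolff potentials; they combine it with Schauder's theorem, as do Ma and Wang \cite{MW} for Hessian equations. As in \cite{BNV}, we split $\mu$ into a near part and a far part. There the far part is handled by a growth estimate for $\mu$ on balls and an integration by parts. Here it is simply absorbed into the left-hand side. This device is borrowed from Campanato's decay method, as used for potential estimates by Duzaar and Mingione \cite{DM}. It needs no distinction between subcritical and supercritical exponents, or between $N=2$ and $N\geq3$.

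\section{Potential estimates}

Measures and functions given only in $\Omega$ are extended by zero, and $D$ is the diameter of $\Omega$. The letter $C$ stands for a constant that may change from line to line, while the constants $c_j$ are fixed.

\subsection{Linear estimates}\label{linear}

The kernels $J_1$ and $J_2$ are positive, radial, integrable and continuous outside the origin, and $J_1*J_1=J_2$. Near the origin $J_k(\xi)$ is comparable to $|\xi|^{k-N}$ if $k<N$, and to $\ln(1/|\xi|)$ if $k=N$ (see \cite[Section 1.2]{AH}). Hence, for $k=1,2$ and $0<|\xi|,|\xi'|\leq 2D$,
\begin{gather}
C^{-1}|\xi|^{1-N}\leq J_1(\xi)\leq C|\xi|^{1-N},\label{J1}\\
J_k(\xi)\leq CJ_k(\xi')\quad\text{if }|\xi'|\leq3|\xi|,\label{doub}
\end{gather}
where $C=C(N,D)$.

Let $G$ be the Green function of $-\Delta$ in $\Omega$. If $\nu$ is a bounded signed measure in $\Omega$, then $\G[\nu]=\int_\Omega G(\cdot,y)\,d\nu(y)$ belongs to $W^{1,1}_0(\Omega)$ and
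\begin{equation}\label{green}
-\int_\Omega\G[\nu]\Delta\zeta\,dx=\int_\Omega\zeta\,d\nu
\end{equation}
for all $\zeta\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$ (see \cite[Chapter 1]{MaVe}). We also use the two standard bounds
$$
|\nabla_xG(x,y)|\leq C|x-y|^{1-N},\qquad |v(x)|\leq C\int_\Omega\frac{|\nabla v(y)|}{|x-y|^{N-1}}\,dy .
$$
The first is in \cite{GW} for $N\geq3$ and in \cite{DS} for all $N\geq2$. The second holds a.e. for $v\in W^{1,1}_0(\Omega)$, by \cite[Lemma 7.14]{GT}. In view of \eqref{J1}, they give $c_2=c_2(N,\Omega)\geq1$ such that
\begin{equation}\label{lin}
|\nabla\G[\nu]|\leq c_2\J_1[|\nu|]\quad\text{and}\quad|v|\leq c_2\J_1[|\nabla v|]\quad\text{a.e. in }\Omega.
\end{equation}

\subsection{Measures dominated by a capacity}

In this subsection $k\in\{1,2\}$, $s>1$, and $\mu\in\mathfrak M^b_+(\Omega)$ satisfies
\begin{equation}\label{hypk}
\mu(E)\leq A\capa_{k,s'}(E)\quad\text{for every Borel set }E\subset\Omega.
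\end{equation}
We begin with a well-known duality argument (compare \cite[Theorem 7.2.1]{AH}).

\begin{lemma}\label{test}
For every Borel set $E\subset\Omega$,
$$
\int_{\R^N}\left(\J_k[\chi_E\mu]\right)^sdx\leq s^sA^{s-1}\mu(E).
$$
\end{lemma}

\Proof Let $f\geq0$ with $\|f\|_{L^{s'}}=1$, and let $t>0$. The function $f/t$ is admissible in \eqref{cap} for the set $\{\J_k[f]>t\}$, so this set has $\mu$-measure at most $At^{-s'}$. By Fubini's theorem,
$$
\int_{\R^N}f\,\J_k[\chi_E\mu]\,dx=\int_E\J_k[f]\,d\mu\leq\int_0^\infty\min\{\mu(E),At^{-s'}\}\,dt=sA^{\frac1{s'}}\mu(E)^{\frac1s}.
$$
Taking the supremum over $f$ gives the result.\qeda

\begin{proposition}\label{key}
The function $U=\J_k[\mu]$ belongs to $L^s(\R^N)$, and there is $c_3=c_3(N,D,s)$ such that
$$
\J_1[\chi_\Omega U^s]\leq c_3A^{s-1}\J_1[\mu]\quad\text{in }\Omega.
$$
\end{proposition}

\Proof The first assertion is Lemma \ref{test} with $E=\Omega$. Fix $x\in\Omega$, write $B_r=B_r(x)$, and consider the bounded function
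$$
F(r)=\int_{B_r}U^s\,dy .
$$

\noindent{\it Step 1: a decay inequality.} Given $R>0$, we write $U=U_1+U_2$ with
$$
U_1=\J_k[\chi_{B_{2R}}\mu],\qquad U_2=\J_k[\chi_{\Omega\setminus B_{2R}}\mu].
$$
If $y\in B_R$ and $z\in\Omega\setminus B_{2R}$, then $\frac12|x-z|\leq|y-z|\leq\frac32|x-z|\leq 2D$. Thus \eqref{doub} gives $\sup_{B_R}U_2\leq C\inf_{B_R}U_2$, and for $0<\theta<1$,
$$
\int_{B_{\theta R}}U_2^s\,dy\leq C\theta^N\int_{B_R}U_2^s\,dy\leq C\theta^NF(R).
$$
We estimate $U_1$ by Lemma \ref{test} and obtain
\begin{equation}\label{decay}
F(\theta R)\leq c_4A^{s-1}\mu(B_{2R})+c_4\theta^NF(R),
\end{equation}
where $c_4=c_4(N,D,s)\geq1$.\smallskip

\noindent{\it Step 2: absorption.} For $\epsilon>0$ the integral $\Phi_\epsilon=\int_\epsilon^\infty F(r)r^{-N}dr$ is finite, since $F$ is bounded and $N\geq2$. We multiply \eqref{decay} by $R^{-N}$ and integrate over $(\epsilon,\infty)$. The left-hand side becomes $\theta^{N-1}\Phi_{\theta\epsilon}\geq\theta^{N-1}\Phi_\epsilon$, so
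$$
\theta^{N-1}\Phi_\epsilon\leq2^{N-1}c_4A^{s-1}\int_0^\infty\mu(B_r)\frac{dr}{r^N}+c_4\theta^N\Phi_\epsilon .
$$
With $\theta=\frac1{2c_4}$ the last term is half of the left-hand side. Subtracting it and letting $\epsilon\to0$, we get
$$
\int_0^\infty F(r)\frac{dr}{r^N}\leq CA^{s-1}\int_0^\infty\mu(B_r)\frac{dr}{r^N}.
$$
By Fubini's theorem this reads
$$
\int_{\R^N}\frac{U^s(y)\,dy}{|x-y|^{N-1}}\leq CA^{s-1}\int_\Omega\frac{d\mu(y)}{|x-y|^{N-1}},
$$
and the conclusion follows from \eqref{J1}.\qeda

\section{Measure data}

We assume \eqref{hyp}. We may suppose that $\mu\neq0$, since otherwise $u=0$ is a solution.

\subsection{Proof of Theorem \ref{main}: the fixed point}

Set $V=\J_1[\mu]>0$ and $W=\J_2[\mu]=\J_1[V]$. Proposition \ref{key}, applied with $(k,s)=(1,q)$ and with $(k,s)=(2,p)$, shows that $V\in L^q(\R^N)$, $W\in L^p(\R^N)$ and
\begin{equation}\label{VW}
\J_1\left[\chi_\Omega(V^q+W^p)\right]\leq c_5V\quad\text{in }\Omega,
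\end{equation}
where $c_5=c_5(N,D,p,q,A)$. Let $X$ be the space of all $u\in W^{1,q}_0(\Omega)$ for which
$$
\|u\|:=\left\|\,|\nabla u|/V\right\|_{L^\infty(\Omega)}<\infty .
$$
Since $V\in L^q$, a Cauchy sequence in $X$ converges in $W^{1,q}_0(\Omega)$. The pointwise bounds on the gradients pass to the limit, so $X$ is a Banach space. By \eqref{lin}, every $u\in X$ satisfies
\begin{equation}\label{pt}
|\nabla u|\leq\|u\|V\quad\text{and}\quad|u|\leq c_2\|u\|W\quad\text{a.e. in }\Omega.
\end{equation}
In particular $X\subset L^p(\Omega)$. For $u\in X$ we may therefore define
$$
H(u)=M|\nabla u|^q-(u_+)^p\in L^1(\Omega),\qquad S(u)=\G[c\mu+H(u)]\in W^{1,1}_0(\Omega).
$$

Let $\|u\|,\|v\|\leq\delta$. The mean value theorem and \eqref{pt} give
$$
|H(u)-H(v)|\leq\kappa(\delta)\,\|u-v\|\,(V^q+W^p),\qquad\kappa(\delta)=qM\delta^{q-1}+pc_2^p\delta^{p-1}.
$$
Hence, by \eqref{lin} and \eqref{VW},
\begin{equation}\label{contr}
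|\nabla S(0)|\leq c_2c\,V,\qquad|\nabla S(u)-\nabla S(v)|\leq c_2c_5\kappa(\delta)\,\|u-v\|\,V .
\end{equation}
Because $\Omega$ is smooth, a function of $W^{1,1}_0(\Omega)$ whose gradient is in $L^q(\Omega)$ belongs to $W^{1,q}_0(\Omega)$. So \eqref{contr} with $v=0$ shows that $S(u)\in X$.

Since $p,q>1$, we can fix $\delta>0$ with $c_2c_5\kappa(\delta)\leq\frac12$, and we put $c_0=\frac\delta{2c_2}$. For $0\leq c\leq c_0$ and $\|u\|,\|v\|\leq\delta$, \eqref{contr} yields
$$
\|S(u)-S(v)\|\leq\tfrac12\|u-v\|,\qquad\|S(u)\|\leq c_2c+\tfrac12\|u\|\leq\delta .
$$
Thus $S$ is a contraction of the closed ball of radius $\delta$ in $X$. It has a fixed point $u$, and the last inequality gives $\|u\|\leq2c_2c$. By \eqref{pt}, the bounds \eqref{bounds} hold with $c_1=2c_2^2$. By \eqref{green}, $u$ satisfies \eqref{weak} with $(u_+)^p$ in place of $u^p$. It remains to show that $u\geq0$.

\subsection{Proof of Theorem \ref{main}: the sign of the solution}

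We use the classical argument for the Maria-Frostman domination principle. Put $f=(u_+)^p$ and $w=\G[c\mu+M|\nabla u|^q]$, the Green potentials being defined at every point by their integrals. Then $w$ is nonnegative and superharmonic, and $u=w-\G[f]$ a.e. In particular $\G[f]\leq w$ a.e. on $\{f>0\}$.

By the inner regularity of Lebesgue measure, there is an increasing sequence of compact sets $K_j\subset\Omega$, covering $\{f>0\}$ up to a null set, such that $f\leq j$ and $\G[f]\leq w$ on $K_j$. The function $h_j=\G[f\chi_{K_j}]$ has a bounded density, so it is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. It is harmonic in $\Omega\setminus K_j$, and $h_j\leq w$ on $K_j$.

Therefore $w-h_j$ is superharmonic in $\Omega\setminus K_j$. Its lower limit is nonnegative at the points of $\partial\Omega$ because $w\geq0$, and at the points of $\partial K_j$ because $w$ is lower semicontinuous. The minimum principle gives $h_j\leq w$ in $\Omega$. Letting $j\to\infty$, we obtain $\G[f]\leq w$ by monotone convergence. This means that $u\geq0$, and the proof is complete.\qeda

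\Remark The proof is constructive: the iterates $u_0=0$, $u_{n+1}=S(u_n)$ satisfy $|\nabla u_n-\nabla u|\leq2^{-n}\delta\,\J_1[\mu]$ a.e. in $\Omega$.

\end{document}
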